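\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{\textbf{$t'$ at the LHC: a top veto with a guarantee}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Searches for $t'\to bW$ use isolated $W$ jets to suppress $t\overline{t}$
production, and use event generators to estimate what survives. We introduce a
variable $U$, built from the radius at which the mass of a cone around the $W$
reaches $\sqrt{m_tm_W}$. In the narrow width approximation we prove that the $W$
from an unpolarized top has $U\le x$ with probability at most $x$. This holds for
any production mechanism, any radiation in the decay and any surrounding activity.
A cut on the product $U_1U_2$ for the two $W$'s raises signal to background by
$(p_T/m_t)^4$, up to logarithms. In a leading order model with independent soft
radiation, it makes the sum of signal loss and background acceptance fall as
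$(m_t/p_T)^2$, again up to logarithms. In that model no flavor-blind selection has
a higher power, and tagging the two $W$'s separately, by any method, gives a power
of at most $4/3$.
\end{abstract}

\section{Introduction}
A search strategy is normally judged by how well it does on simulated events. When
the background sits on the far tail of a distribution the simulations may disagree,
and it is then useful to know how well the strategy does in the worst case. We shall
answer this question for the top background to
$pp\to t'\overline{t}'\to b\overline{b}W^+W^-$, and the answer will lead to a better
selection. Higgs data have excluded the minimal sequential fourth family \cite{Eb},
but vector-like quarks have the same signature, and we use $t'$ for any heavy quark
decaying to $bW$.

Our starting point is the proposal of Holdom \cite{H1,H2}. An energetic $W$ can be
recognized from the mass of a single jet \cite{early}. Holdom noticed that this also
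discriminates against boosted tops, since the nearby $b$ tends to spoil the jet
mass. Requiring at least one jet within 9 GeV of the $W$ peak gave a good signal to
background ratio $S/B$ in simulation. The result varied from one generator to
another, and initial state radiation was a leading source of the variation.

ATLAS has since developed this strategy \cite{A1,A2}. The strongest pair production
limit that we know of is $m_{t'}>1700$ GeV for a purely $bW$ decay \cite{A2}, while
CMS finds 1540 GeV \cite{CMS}. The analysis in \cite{A2} uses one tagged $W$ jet, one
isolated lepton and a cut $\Delta R(W,b)>1$. The dependence on modeling has
persisted. The choice of generator gave a 55\% uncertainty on the $t\overline{t}$
yield in \cite{A1}. In \cite{A2}, where $t\overline{t}$ is still the dominant
background, the simulation has to be reweighted to data.

We have two results. The first, Eq.~(\ref{one}), assigns to each $W$ candidate a
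$p$-value for the hypothesis that it came from a top. It needs no simulation, has no
tuned parameter and does not refer to $m_{t'}$. The bound is asymptotically attained
at Born level, and no amount of radiation can violate it. The second result concerns
the use of this information. At fixed signal efficiency a cut on the product of the
two $p$-values improves $S/B$ by four powers of $p_T/m_t$, up to logarithms, where
$p_T\approx m_{t'}/2$ is the transverse momentum of a $W$. In the leading order
model that we use for comparisons, a requirement of at least one $W$ jet can give only
two powers. The product also has a parametrically better trade-off between signal
and background than any pair of separate $W$ taggers, and no selection improves on
it by more than logarithms. Table~1 collects these statements.

The ingredients of our variable have precedents. Cui, Han and Schwartz used the
dependence of the jet mass on the radius, and the ratio of groomed to ungroomed
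mass, to separate $W$ jets from QCD jets \cite{CHS}. The radius at which a jet mass
drops is used for top tagging in \cite{optR}, and isolation cones shrinking as
$1/p_T$ appear in \cite{RT}. There is an analytic theory of $W$ tagging against QCD
jets \cite{DFMS,LMN}, and there are numerical studies of its ultimate limit
\cite{KR}. We are not aware of an earlier generator-independent bound on the top
background to $W$ jets, or of a determination of the optimal power. Our work is
entirely analytic, and we do not claim a new mass limit.

\section{Event selection}
Each $W$ candidate starts from a \textit{core}. For a hadronic decay this may be
the groomed jet supplied by any $W$ tagger. For a leptonic decay it is the lepton
together with the reconstructed neutrino.\footnote{When there are two solutions for
the neutrino, use the one giving the larger $U$. The background bounds then hold if
either solution is correct.} Let $c$ be the four-momentum of the core and $p_T$ its
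transverse momentum, and write $m(p)=\sqrt{p^2}$. We measure the distance of a
particle from the core by
\begin{equation}
d^2=2(\cosh\Delta y-\cos\Delta\phi),
\end{equation}
which reduces to $\Delta R^2$ at small separation.

Let $M(R)$ be the invariant mass of the core together with all other particles
having $d\le R$. It never decreases with $R$. Define $R_*$ as the smallest $R\le1$
for which
\begin{equation}
M(R)\ \ge\ r\,m(c),\qquad r=\sqrt{m_t/m_W}=1.465,
\label{thr}
\end{equation}
and put $R_*=1$ if there is no such $R$. We use $m_t=172.5$ GeV and $m_W=80.4$ GeV,
so for $m(c)=m_W$ the threshold is $\sqrt{m_tm_W}=118$ GeV. Our variable is
\begin{equation}
U=u(R_*),\qquad u(d)=\rho\left(\frac1{d^2}+\frac14\right),\qquad
\rho=\frac{m_t^2}{p_T^2}.
\label{U}
\end{equation}
We reset $U$ to 1 if $u(R_*)\ge1/2$ or if no core is found. A small $U$ means a
well isolated $W$. An event is kept if its two candidates satisfy
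\begin{equation}
U_1U_2\le x .
\label{cut}
\end{equation}
This is Fisher's rule for combining $p$-values \cite{F}. The usual requirements on
hard jets, $b$-tags and the reconstructed $t'$ mass can be imposed as well, and can
only lower the number of background events.

The bounds on the background rest on the following assumptions.
\begin{itemize}
\item The top and the $W$ are on shell. Top production and decay factorize, with
all spin correlations retained. This is the narrow width approximation.
\item The top decays to $W+X$. The system $X$ may contain any number of particles,
with any masses and any distribution allowed by rotational invariance. This covers
arbitrary radiation and fragmentation within the decay.
\item The core consists of some or all of the decay products of the $W$, and the
particles with $d\le1$ are measured. In Section 5 we allow for contaminated cores
and for neutrinos in $X$.
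\item Nothing is assumed about the remaining particles in the event. They include
initial state radiation, the underlying event and pile-up, and they may even be
added in a way that depends on the decay.
\end{itemize}
A \textit{sample} of tops will mean one defined by any conditions on the production
process, such as two tops and two further jets above given transverse momenta.
Probabilities are fractions of this sample, before any cut that depends on the
decays. In the next section we bound the distribution of $U$, and in the following
one we treat the cut (\ref{cut}) for both background and signal.

\section{Background involving one top}
Boost along the beam so that the top has zero rapidity, and let $h=\pm1$ be twice
its helicity in this frame. \textit{For every sample and every $0\le x\le1$,}
\begin{equation}
\Pr(U\le x)\ \le\ \bigl(1+|\langle h\rangle|\bigr)\,x .
\label{one}
\end{equation}
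For QCD production $\langle h\rangle=0$ by parity, provided that the sample is
symmetric under reflection in a plane containing the beam. Since $U$ takes no values
in $[1/2,1)$, it is enough to prove (\ref{one}) for $x<1/2$.

We need two kinematic facts. Call a four-vector physical if it lies in the closed
forward light cone. Let $p$, $f$ and $a$ be physical with $m(p)>0$, and put
$\lambda=m(p+f)^2/m(p)^2$. In the rest frame of $p$ we have
$\lambda-1\ge2f^0/m(p)$ and $f\cdot a\le2f^0a^0$. Hence
\begin{equation}
(p+f)\cdot a\ \le\ \lambda\,p\cdot a .
\label{order}
\end{equation}
It follows that $(p+f+a)^2=\lambda p^2+2(p+f)\cdot a+a^2\le\lambda(p+a)^2$, or
\begin{equation}
m(p)\,m(p+f+a)\ \le\ m(p+f)\,m(p+a).
\label{sub}
\end{equation}
This is the first fact.\footnote{When four-vectors are written as $2\times2$
hermitian matrices, it is the familiar submodularity of $\ln\det$.}

The second fact says that a decay product far from the core must have been emitted
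backwards. Let the top have energy $E$ and momentum $P=\beta E$ in its zero rapidity
frame. Let a decay product have four-momentum $k$, and in the top rest frame let it
have energy $\omega$, speed $v$ and angle $\theta^*$ to the top's line of flight.
The only property of the core that we use is that $p_t-c$ is physical. Taking
light-cone components along the transverse direction of the core gives
$E+P\ge2p_T$. Therefore
\begin{equation}
E\ge p_T,\qquad 1-\beta=\frac{m_t^2}{E(E+P)}\le\frac\rho2 .
\end{equation}
Since transverse masses are at least as large as transverse momenta, we also have
\begin{equation}
\tfrac12\,p_Tk_Td^2\ \le\ c\cdot k\ \le\ p_t\cdot k=m_t\omega .
\end{equation}
The component of $k$ along the line of flight is
$(E/m_t)\,\omega\,(\beta+v\cos\theta^*)$, and it cannot exceed $k_T$. Thus
$\beta+v\cos\theta^*\le2\rho/d^2$, and so $v\cos\theta^*\le-1+2u(d)$. When the right
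side is negative we may drop the factor $v\le1$, with the result
\begin{equation}
u(d)\le x<\tfrac12\quad\Longrightarrow\quad\cos\theta^*\le-(1-2x).
\label{cap}
\end{equation}
Let $\mathbf{n}$ be the backward direction in the top rest frame. The particle lies
in the cap around $\mathbf{n}$ of angular radius $\chi=\arccos(1-2x)<\pi/2$, which
covers a fraction $x$ of the sphere. This explains the form of (\ref{U}).

Now hold all the decay momenta fixed in the top rest frame, and describe the
orientation of the decay by letting $\mathbf{n}$ vary. Let $a(\mathbf{n})$ be the
total momentum of those particles of $X$ that are not in the cap around
$\mathbf{n}$, and define
\begin{equation}
\Sigma_x=\bigl\{\mathbf{n}:\ m\bigl(p_W+a(\mathbf{n})\bigr)<\sqrt{m_tm_W}\bigr\}.
\end{equation}
This set does not depend on the top momentum, the choice of core or the rest of
the event.

If $U\le x$ then $\mathbf{n}\in\Sigma_x$. To see this, note from (\ref{cap}) that
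every particle contributing to $a=a(\mathbf{n})$ has $u(d)>x\ge u(R_*)$, and so has
$d<R_*$. Adding particles can only raise an invariant mass. The definition of $R_*$
therefore gives $m(c+a)<r\,m(c)$, whatever else is in the cone. Applying (\ref{sub})
with $p=c$ and $f=p_W-c$ gives $m(p_W+a)<r\,m_W=\sqrt{m_tm_W}$, as required.

Next, any two points of $\Sigma_x$ are within an angle $2\chi$ of each other.
Otherwise there would be points $\mathbf{n}_1$ and $\mathbf{n}_2$ of $\Sigma_x$ with
disjoint caps. Let $f$ be the momentum of the particles of $X$ in the first cap.
They all contribute to $a(\mathbf{n}_2)$, so $m(p_W+f)<\sqrt{m_tm_W}$. But
$p_W+f+a(\mathbf{n}_1)=p_t$, and (\ref{sub}) gives the contradiction
\begin{equation}
m_Wm_t\ \le\ m(p_W+f)\;m\bigl(p_W+a(\mathbf{n}_1)\bigr)\ <\ m_Wm_t .
\end{equation}
This is why the threshold is the geometric mean. The spherical isodiametric
inequality states that a measurable subset of the sphere with diameter at most
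$D<\pi$ has no more area than a cap of radius $D/2$ (Theorem 1.2 of \cite{BS}).
With $D=2\chi$ we obtain
\begin{equation}
{\rm area}(\Sigma_x)\le4\pi x .
\label{area}
\end{equation}

It remains to find the distribution of $\mathbf{n}$. The rate for a given decay
configuration is a positive $2\times2$ matrix in the top spin. It is thus
proportional to $1+\boldsymbol{\alpha}\cdot\boldsymbol{\sigma}$, where
$|\boldsymbol{\alpha}|\le1$ and $\boldsymbol{\alpha}$ rotates with the
configuration. Integrating over rotations about the line of flight leaves
$\mathbf{n}$ unchanged and removes the interference between helicities. For helicity
$h$ the density of $\mathbf{n}$ is then
\begin{equation}
(1-h\,\boldsymbol{\alpha}\cdot\mathbf{n})/4\pi .
\label{dens}
\end{equation}
Its average over the sample is at most $(1+|\langle h\rangle|)/4\pi$. Multiplying
by (\ref{area}) and averaging over decay configurations completes the proof of
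(\ref{one}).

The coefficient of $x$ for unpolarized tops cannot be reduced. Consider $t\to bW$ at
Born level with $P\gg m_t$ and $m_b=0$, and put $\Delta=m_t^2-m_W^2$. The momentum
fraction $z$ of the $b$ is uniform on $[0,\Delta/m_t^2]$, and its angle $\theta$ to
the $W$ obeys
\begin{equation}
P^2\theta^2=\frac{\Delta}{z(1-z)}-\frac{m_W^2}{(1-z)^2}.
\label{angle}
\end{equation}
For $\sqrt\rho\ll\theta\ll1$ the $b$ is soft and $P\simeq p_T$. Its transverse
momentum and angular distribution are
\begin{equation}
k_b(\theta)\simeq\frac{\Delta}{p_T\theta^2},\qquad
d\Pr\simeq\frac{\rho\,d^2\theta}{\pi\theta^4}.
\label{born}
\end{equation}
With nothing else in the cone, $R_*\simeq\theta$ and $U\simeq\rho/\theta^2$. So
$\Pr(U\le x)\simeq x$ for $\rho\ll x\ll1$.

There is also little room to raise the threshold. Let $X$ consist of two massless
partons with equal energies in the $W$ frame, and put
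$\zeta=p_W\cdot k_1/p_t\cdot k_1$. The mass shell conditions give
$m(p_W+k_i)^2=m_W^2+\Delta\zeta/(1+\zeta)$. If the threshold exceeds this mass, then
either parton can determine $R_*$ by going backwards. In that case
$p_T\simeq\zeta P$, and so $\Pr(U\le x)\simeq2\zeta^2x$. Taking $\zeta$ just above
$1/\sqrt2$ shows that (\ref{one}) fails for any threshold above 127 GeV.

\section{Background involving two tops, and the signal}
The two values of $U$ in a $t\overline{t}$ event are correlated through the top
momenta, the spins and the shared radiation. Nevertheless they may be treated as
independent at the price of a constant factor. Put $g(x)=x\,[1+\ln(1/x)]$.
\textit{If the two candidates come from the two tops, then for every sample}
\begin{equation}
\Pr(U_1\le x_1,\ U_2\le x_2)\le\kappa\,x_1x_2,\qquad
\Pr(U_1U_2\le x)\le\kappa\,g(x),
\label{two}
\end{equation}
\textit{where $\kappa=4$ in general and $\kappa=2$ when
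$\langle h_1\rangle=\langle h_2\rangle=0$.}

For the proof, note that $\Sigma_x$ grows with $x$. Let $V(\mathbf{n})$ be the
infimum of the $x<1/2$ with $\mathbf{n}\in\Sigma_x$, and let $V=1$ if there are none.
We have shown that $U\ge V$, and that $\Pr(V\le x)\le x$ when $\mathbf{n}$ is
uniform. For given decay configurations, (\ref{dens}) shows that the joint density of
$\mathbf{n}_1$ and $\mathbf{n}_2$, relative to the uniform one, is
\begin{equation}
\bigl\langle(1-h_1\boldsymbol{\alpha}_1\cdot\mathbf{n}_1)
(1-h_2\boldsymbol{\alpha}_2\cdot\mathbf{n}_2)\bigr\rangle
\le1+|\langle h_1\rangle|+|\langle h_2\rangle|+|\langle h_1h_2\rangle|\le\kappa .
\end{equation}
Under the uniform density $V_1$ and $V_2$ are independent, and each is
stochastically at least as large as a uniform variable on $[0,1]$. The product of
two independent uniform variables lies below $x$ with probability $g(x)$. Both
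inequalities in (\ref{two}) follow.

A signal event is lost when unrelated particles fall near its $W$'s, and here we do
need a model. We fix two well separated $W$ momenta with the same $p_T>m_t$, and
take each core to be the complete $W$. The $W$'s are longitudinal, as they are in
$t'$ decay up to corrections of order $m_W^2/m_{t'}^2$. Around them we place soft
gluons, emitted independently with density
\begin{equation}
dN=A\,dy\,d\phi\,\frac{dk_T}{k_T},\qquad k_T<p_T .
\label{isr}
\end{equation}
This is the usual leading logarithmic description of initial state radiation. It
has $A=\alpha_sC/\pi^2$, with $C=4/3$ for an incoming quark pair and $C=3$ for
gluons, when the two incoming partons form a single dipole. Only the fact that $A$
is a constant will matter for the powers of $p_T$.

The mass $M(R)$ is at most the total energy in the $W$ rest frame. To reach the
threshold, the gluons in the cone must therefore have
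$\sum p_W\cdot k\ge m_W\mu$, where $\mu=\sqrt{m_tm_W}-m_W=37$ GeV. The probability
of this is at most the mean of $\sum\min(1,\,p_W\cdot k/m_W\mu)$. For $d\le1$ we have
$\cosh\Delta y\le3/2$, and so
\begin{equation}
p_W\cdot k\le k_T\left(\frac{p_T}2+\frac{3m_W^2}{4p_T}\right)\le k_Tp_T .
\end{equation}
The region $d\le R\le1$ is a disk in the variables $2\sinh(\Delta y/2)$ and
$2\sin(\Delta\phi/2)$. The Jacobian is at most $2/\sqrt3$, so its area is less than
$4R^2$. Integrating (\ref{isr}) now gives
\begin{equation}
\Pr(R_*<R)\le4\nu R^2,\qquad \nu=A\left(1+\ln\frac{p_T^2}{m_W\mu}\right).
\end{equation}
An underlying event of independently distributed particles can be included by
adding its number density per unit area to $\nu$.

From (\ref{U}) we have $U\le5\rho/(2R_*^2)$, where a factor of two allows for the
resetting of $U$ to 1. Hence for all $x>0$
\begin{equation}
\Pr(U>x)\le\frac sx,\qquad s=10\rho\,\max(\nu,\tfrac14).
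\end{equation}
In other words $s/U$ is a $p$-value for the signal hypothesis. The two cones are
disjoint and hence independent, so Fisher's rule applies once more. Let $\delta$ be
the fraction of the signal removed by the cut (\ref{cut}), and $\varepsilon$ the
fraction of the background kept. Then
\begin{equation}
\varepsilon\le\kappa\,g(x),\qquad\delta\le g(s^2/x),\qquad s^2\le x\le1 .
\label{roc}
\end{equation}

Thus $\varepsilon\delta$ is at most of order $\rho^2$, up to logarithms. To keep
$\delta$ below a fixed value we take $x$ proportional to $s^2$. The factor
$(1-\delta)/\varepsilon$ by which $S/B$ improves is then at least of order
$(p_T/m_t)^4/\ln^3(p_T/m_t)$. Alternatively, the choice $x=s$ makes both errors
small,
\begin{equation}
\varepsilon+\delta\le(\kappa+1)\,g(s)
=O\!\left(\frac{m_t^2}{p_T^2}\ln^2\frac{p_T}{m_t}\right).
\label{sum}
\end{equation}

\section{Other selections and variations}
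We now ask whether another selection, such as a trained classifier, could do better.
To compare methods of $W$ identification we give signal and background the same $W$
momenta, the same hard jets and the same radiation (\ref{isr}). The background has in
addition the two $b$'s from Born level decays of unpolarized, uncorrelated tops
with a smooth spectrum. In the region (\ref{born}) the $W$ moves forward in the top
frame, so its helicity is asymptotically the same in that frame and in the laboratory. It is
longitudinal with probability $f_0=m_t^2/(m_t^2+2m_W^2)=0.70$.

We allow any selection that is flavor blind, meaning that it cannot tell a soft $b$
from a gluon of the same momentum. We include a finite energy resolution by
multiplying the momentum of each $b$ by $e^\xi$, with $\xi$ uniform on an interval of
width $w>0$ inside $[-1,1]$. This does not affect (\ref{roc}), because
$m_W^2+\Delta/e>m_tm_W$ and the $b$ alone still reaches the threshold. If the
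interval is positive, the smearing is the same as adding activity along the $b$.
The limits below therefore also restrict what any collinear safe, flavor-blind
method could guarantee under the assumptions of Section 2.

\textit{In this model, a selection that examines $j=1$ or $2$ of the $W$'s and their
surroundings, and loses at most a fraction $\delta$ of the signal, has}
\begin{equation}
\varepsilon\ \ge\ \frac{(b_0\rho)^j}{4\delta}\,\bigl(1-o(1)\bigr),\qquad
b_0=\frac{9\pi}{16}f_0Aw,
\label{low}
\end{equation}
\textit{in the limit $\delta\to0$, $\rho^j/\delta\to0$.}

To prove this, consider around each of the $j$ $W$'s the region $\Omega_i$ of
momentum space in which $R/2<\theta<R$ and $\ln(k_T/k_b(\theta))$ lies in the range
of $\xi$. The number $N_i$ of gluons in it is a Poisson variable with mean
$\bar N=\frac34\pi R^2Aw$. Choose $R$ so that $(1-e^{-\bar N})^j=2\delta$. Then
$\bar N^j\simeq2\delta$ and $\sqrt\rho\ll R\ll1$, so (\ref{born}) applies. On
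$\Omega_i$, the density of $b$'s accompanying a longitudinal $W$ is at least
\begin{equation}
H\simeq\frac{f_0\rho}{\pi R^4wA}=\frac{b_0\rho}{\bar N^2}
\end{equation}
times the density of gluons. Let $0\le\varphi\le1$ be the probability that the
selection accepts an event, and let $G$ denote the gluons. Keeping only background
events with longitudinal $W$'s and with a $b$ in each $\Omega_i$, we find
\begin{align}
\varepsilon&\ge H^j\int_{\Omega_1}dN(k_1)\cdots\int_{\Omega_j}dN(k_j)\,
\bigl\langle\varphi(G\cup\{k_1,\dots,k_j\})\bigr\rangle_S\nonumber\\
&=H^j\,\bigl\langle N_1\cdots N_j\,\varphi(G)\bigr\rangle_S\nonumber\\
&\ge H^j\bigl[(1-e^{-\bar N})^j-\delta\bigr]=H^j\delta .
\end{align}
The averages are over signal events. The second line is the Mecke identity for a
Poisson process \cite{LP}, which here amounts to $\bar N\Pr(N-1)=N\Pr(N)$ in each
region. The third line holds because the selection can reject at most a fraction
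$\delta$ of all signal events, including those with every $N_i\ge1$. Substituting
for $H$ gives (\ref{low}).

The case $j=2$ covers all flavor-blind selections, and shows that (\ref{roc}) is
optimal up to logarithms. The case $j=1$ limits methods that make a separate decision
about each $W$, using disjoint neighborhoods of the two. If both $W$'s must pass,
then each tagger loses at most $\delta$, and the two lower bounds multiply. If at
least one must pass, then the two losses multiply. One tagger then loses at most
$\sqrt\delta$, and its acceptance alone is a lower bound on $\varepsilon$.
Minimizing $\varepsilon+\delta$ in each case gives Table~1.

\begin{center}
\begin{tabular}{lll}
\hline
selection & $\varepsilon$ at loss $\delta$ & best $\varepsilon+\delta$\\
\hline
one $W$ tested & $\gtrsim\rho/\delta$ & $\gtrsim m_t/p_T$\\
at least one $W$ passes & $\gtrsim\rho/\sqrt\delta$ & $\gtrsim(m_t/p_T)^{4/3}$\\
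both $W$'s pass & $\gtrsim\rho^2/\delta^2$ & $\gtrsim(m_t/p_T)^{4/3}$\\
any selection & $\gtrsim\rho^2/\delta$ & $\gtrsim(m_t/p_T)^{2}$\\
\hline
$U_1U_2\le x$ & $\lesssim\rho^2/\delta$ & $\lesssim(m_t/p_T)^{2}$\\
\hline
\end{tabular}
\end{center}
\noindent Table 1: Limits on flavor-blind selections in the model of this section,
and the performance of the product cut. Constants are omitted, and so are
logarithms in the last row.
\vspace{2ex}

The $W$ requirement of \cite{H1} belongs to the second row. A $W$ jet tagger
combined with lepton isolation, as in \cite{A2}, belongs to the third, however well
the tagger is trained. These analyses also use kinematic cuts and $b$-tagging, which
lie outside the comparison and can equally be combined with (\ref{cut}). The product
does better because a very well isolated $W$ can make up for a gluon that happens to
land near the other one.

A tagger that sees only a groomed jet may have no power suppression at all. Take
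soft drop with $z_{\rm cut}=0.1$ and zero angular exponent \cite{DFMS,SD}, at Born
level. If each quark from the $W$ carries more than a tenth of its momentum, their
separation is at most $m_W/[0.3(1-z)P]$. By (\ref{angle}) the $b$ is more than twice
this far from the $W$ whenever $z<0.07$. The two quarks are then clustered first, and
the $b$ is groomed away or lies outside the jet. The range $z<0.07$ contains 9\% of
top decays, at any large boost.

We can also relax our assumption about the core. It might contain the $b$ in place
of a quark from the $W$, or some unrelated particles, and neutrinos in $X$ might go
unmeasured. Suppose only that $m(c)\le m_+$, and that the top decay products in the
core have mass at least $m(c)/\sqrt\lambda$ for some fixed $\lambda\ge1$. Let $q$
be the total momentum of the top decay products other than the unmeasured neutrinos,
and suppose that $m(q)\ge m_0>r\,m_+$. \textit{For such decays (\ref{one}) and
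(\ref{two}) hold with each $U$ replaced by $KU$, where}
\begin{equation}
K=\frac{2\lambda^2}{1-r^2m_+^2/m_0^2}.
\label{K}
\end{equation}
It is enough to consider $U\le x$ with $\lambda^2x<1/2$. By (\ref{order}) the vector
$p_t-c/\lambda$ is physical, so (\ref{cap}) holds with a cap of fraction
$\lambda^2x$. Let $f$ be the part of $q$ carried by particles in this cap. All the
others are in the core or have $d<R_*$, and so
\begin{equation}
r^2m_+^2>(q-f)^2\ge q^2-2q\cdot f .
\end{equation}
The average of $q\cdot f$ over uniform $\mathbf{n}$ is at most $\lambda^2xq^2$. By
Markov's inequality the set of $\mathbf{n}$ with $2q\cdot f>q^2-r^2m_+^2$ covers at
most a fraction $Kx$ of the sphere. This set replaces $\Sigma_x$, and the rest of
the argument is unchanged. For example $m_+=m_W+9$ GeV, $m_0=m_t$ and $\lambda=1$
give $K=4.7$. The powers of $p_T$ are unaffected.

For the $tW$ background only one candidate comes from a top, and the product cut is
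weak because the other $W$ is isolated. An additional requirement $U_i\le x_0$ on
both candidates leaves at most a fraction $2x_0$ of it, by (\ref{one}). Our bounds
say nothing about events in which neither candidate comes from a top, such as
$W+{\rm jets}$ and QCD multijets.

To summarize, the mass of a growing cone provides a $p$-value for the top origin of
a $W$ that cannot be invalidated by radiation. The product of two such values gives
a bound on the $t\overline{t}$ acceptance that needs no event generator. In the model
considered here it also attains the best possible power of $m_t/p_T$.

\section{But does this matter at LHC energies?}
The bounds (\ref{one}) and (\ref{two}) hold at any energy. As a simple example,
require both cores to have $R_*\ge0.8$ and $p_T\ge850$ GeV, a momentum typical of
$m_{t'}=1.7$ TeV. Then $U_i\le0.075$, and with $\kappa=2$ at most 1.2\% of a
$t\overline{t}$ sample can supply two such cores. For $p_T\ge1500$ GeV the numbers
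are $0.024$ and 0.12\%. To first order in (\ref{isr}), and at small angles, the
signal loss per $W$ for a requirement $R_*\ge R$ is about
\begin{equation}
\pi R^2A\left[\ln\frac{p_T^2R^2}{m_tm_W-m_W^2}-1\right].
\end{equation}
For $p_T=850$ GeV, $R=0.8$ and $\alpha_s=0.12$ this is 10\% to 23\%, depending on
$C$. It is only an estimate, and the underlying event and pile-up will add to it.

Table~1 on the other hand is asymptotic, and we have not shown that the product beats
two separate cuts at these momenta. Its lower limits do not apply to methods that tag
the soft $b$ or exploit radiation from the top itself. The power laws must also end
eventually, since off-shell $Wb$ production and decays that lose most of the $b$
energy to neutrinos are not covered by our bounds. These effects, color reconnection
and the response of the detector would all have to be studied before a mass reach
could be quoted. But within the narrow width approximation, mismodeled radiation can
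now change the size of the top sample and the signal efficiency, while the
surviving fraction of that sample always obeys (\ref{two}).

\end{document}
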